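\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmT}{\mathrm{T}}

\begin{document}

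\title[The \c{S}tefan spectral sequence is multiplicative]{A short proof that the \c{S}tefan spectral sequence of a flat Hopf Galois extension is multiplicative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Nie, Zhou and Zhu proved that the \c{S}tefan spectral sequence $\rmH^p(H,\HH^q(A,N))\Rightarrow\HH^{p+q}(B,N)$ of a faithfully flat $H$-Galois extension $B/A$ is multiplicative, functorially in the bimodule $N$. We give a short proof, which applies to every flat $H$-Galois extension and makes no use of the antipode.

The proof rests on one explicit complex, $\Hom(H\ot B^{\ot\bullet},N)$. It consists of injective $H$-modules and has a strictly associative $H$-linear cup product. Its invariants form the Hochschild complex of $B$, and its cohomology is the Hochschild cohomology of $A$.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a Hopf algebra $H$ over a field $\bfk$ and a right $H$-Galois extension $B/A$ which is flat on both sides. To each $(B,B)$-bimodule $N$, \c{S}tefan \cite[Theorem 3.3]{Ste95} attached a Grothendieck spectral sequence
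\[
\rmE_2^{p,q}=\rmH^p(H,\HH^q(A,N))\Longrightarrow\HH^{p+q}(B,N).
\]
Both ends carry cup products, and one would like the whole spectral sequence to respect them.

For extensions of groups this is classical; see \cite{HS53} and \cite[Chapter 7]{Evens91}. Negron \cite{Neg15} treated smash products, and Liu, Ren and Wang \cite{LRW25} compared the cup products for semisimple $H$ under two additional hypotheses. The general faithfully flat case, for $H$ with bijective antipode, is the main theorem of Liu, Nie, Zhou and Zhu \cite{LNZZ26}. They resolve $A$ over the Ehresmann--Schauenburg bialgebroid $\Gamma$ and use faithful flatness to show that $\Gamma$ is projective over $A^e$. They then construct coassociative diagonals on a relative bar resolution of $A$ and on an induced resolution of $B$, and reach \c{S}tefan's spectral sequence through two comparison theorems of K\"unzer \cite{Kunzer08}.

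We avoid these steps by resolving the bimodule $B\ot H$, which the Galois map identifies with $B\ot_AB$. Its ordinary bar resolution is free, and $H$ acts on it by left multiplication. The resulting cochains are
\[
\rmD^n(N)=\Hom(H\ot B^{\ot n},N),
\]
and they can be multiplied by the rule
\[
(f\smile g)(h;x,y)=f(h_{(1)};x_{(0)})\ot_B g(h_{(2)}x_{(1)};y).
\]
The spectral sequence is that of the cohomology of $H$ with coefficients in $\rmD(N)$.

Section~\ref{sec:prelim} recalls the necessary homological algebra, all of which is standard. In Section~\ref{sec:complex} we check the properties of $\rmD(N)$ and obtain a multiplicative spectral sequence for an arbitrary comodule algebra. Flatness and the Galois condition enter only in Section~\ref{sec:stefan}, where this spectral sequence is identified with \c{S}tefan's. The outcome is the following.

\begin{maintheorem}[Theorem \ref{thm:main}]
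The \c{S}tefan spectral sequence of any flat Hopf Galois extension is a functorial multiplicative convergent spectral sequence. The products on its second page and on its abutment are the cup products.
\end{maintheorem}

This contains the theorem of \cite{LNZZ26}, and Example~\ref{ex:sl2} shows that it covers more extensions. No result of \cite{LNZZ26} or \cite{LRW25} is used.

The method has clear precedents. Taking cochains of $H$ with values in a multiplicative complex of $H$-modules is the strategy of \cite{Neg15} and \cite{LNZZ26}; what changes here is the complex. For a normal subgroup $K$ of a group $G$, the complex $\rmD$ is the classical complex of $K$-linear cochains on the bar resolution of $G$. For a group-graded algebra it is the Hochschild--Mitchell complex of a Galois covering. Such coverings were used by Cibils and Redondo \cite{CR05} for their Cartan--Leray spectral sequence, and their cup products were studied by Cibils and Marcos \cite{CM18}. Our formula extends the cup products of these two cases to comodule algebras.

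All vector spaces, and all undecorated $\ot$ and $\Hom$, are over $\bfk$. Modules over $H$ are right modules, and $X^H$ denotes the invariants of $X$. Complexes are cochain complexes in nonnegative degrees. We omit summation signs in Sweedler's notation, writing $h_{(1)}\ot h_{(2)}$ for the coproduct and $b_{(0)}\ot b_{(1)}$ for a right coaction. The counit is $\epsilon$.

\section{Multiplicative spectral sequences and cup products}\label{sec:prelim}

\subsection{Functorial multiplicative spectral sequences}

Fix an algebra $B$. Unless another algebra is named, a bimodule is a $(B,B)$-bimodule. Let $K$ be an additive functor from bimodules to graded spaces, bigraded spaces or complexes. By a \textbf{product} on $K$ we mean a lax monoidal structure, that is, natural morphisms
\[
K(M)\ot K(N)\longrightarrow K(M\ot_BN)
\]
which are associative and have a two-sided unit of degree zero in $K(B)$. For complexes, the Leibniz rule must hold and the unit must be a cocycle.

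\begin{definition}[{\cite[Subsection 1.2]{LNZZ26}}]
A \textbf{functorial multiplicative convergent spectral sequence} is a spectral sequence $(\rmE_r,\mathrm d_r)_{r\ge2}$ of additive functors on bimodules, converging naturally to a filtered graded functor $\mathcal H$, together with products on all $\rmE_r$ and on $\mathcal H$ such that:
\begin{itemize}
\item[(a)] $\mathrm d_r(xy)=\mathrm d_r(x)y+(-1)^{p+q}x\,\mathrm d_r(y)$ for $x\in\rmE_r^{p,q}(M)$ and $y\in\rmE_r(N)$;
\item[(b)] the isomorphisms $\rmE_{r+1}\cong\rmH(\rmE_r,\mathrm d_r)$ preserve products;
\item[(c)] $\rmF^p\mathcal H(M)\cdot\rmF^u\mathcal H(N)\subseteq\rmF^{p+u}\mathcal H(M\ot_BN)$, and the isomorphism $\rmE_\infty\cong\operatorname{Gr}\mathcal H$ preserves products.
\end{itemize}
\end{definition}

All our filtrations are decreasing and finite in each degree. The next lemma is the usual statement about filtered differential graded algebras \cite[Theorem 2.14]{McC01}, with the usual proof.

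\begin{lemma}\label{lem:filtered}
Let $K$ be an additive functor from bimodules to filtered complexes. Suppose that it has a product with $\rmF^p\cdot\rmF^u\subseteq\rmF^{p+u}$ and with unit in $\rmF^0$. Then its spectral sequence is a functorial multiplicative convergent spectral sequence with abutment $\rmH^*(K)$.
\end{lemma}

\begin{proof}
Put $Z_r^p=\{x\in\rmF^p\mid dx\in\rmF^{p+r}\}$, so that $\rmE_r^p=Z_r^p/(Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1})$. The Leibniz rule gives
\[
Z_r^p\,Z_r^u\subseteq Z_r^{p+u},\qquad
Z_{r-1}^{p+1}\,Z_r^u\subseteq Z_{r-1}^{p+u+1},\qquad
(dZ_{r-1}^{p-r+1})\,Z_r^u\subseteq Z_{r-1}^{p+u+1}+dZ_{r-1}^{p+u-r+1},
\]
and likewise with the factors interchanged. So the product descends to $\rmE_r$. The differential $\mathrm d_r$ is induced by $d$, and the isomorphisms in (b) and (c) are induced by the identity on representatives. Hence all the required properties are inherited from $K$.
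\end{proof}

We shall also use two standard facts \cite[Chapter 5]{Weibel94}.
\begin{itemize}
\item[(S1)] A map of filtered complexes which is an isomorphism on one page is an isomorphism on all later pages, and a filtered isomorphism on cohomology.
\item[(S2)] If every row (or every column) of a first quadrant bicomplex has cohomology only in degree zero, then the complex formed by these degree zero cocycles includes quasi-isomorphically into the total complex.
\end{itemize}

\subsection{Cup products for algebras and for Hopf algebras}

For an algebra $R$ and an $(R,R)$-bimodule $N$, the Hochschild complex $\rmC^n(R,N)=\Hom(R^{\ot n},N)$ has differential
\[
f\longmapsto r_1f(r_2,\dots,r_{n+1})+\sum_{i=1}^n(-1)^if(r_1,\dots,r_ir_{i+1},\dots,r_{n+1})+(-1)^{n+1}f(r_1,\dots,r_n)r_{n+1}
\]
and cup product $(f\smile g)(x,y)=f(x)\ot_Rg(y)$. Its cohomology is $\HH^*(R,N)=\Ext^*_{R^e}(R,N)$, and its degree zero cocycles form $N^R=\{n\in N\mid rn=nr\text{ for all }r\in R\}$. Multiplying $n$-cochains by $(-1)^{n(n+1)/2}$ converts our signs into those of \cite{LNZZ26}. For a subalgebra $A\subseteq B$, we regard the cup product of $A$ as a product on the functor $\rmC(A,-)$ on $(B,B)$-bimodules, by composing with $M\ot_AN\to M\ot_BN$.

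For an $H$-module $X$, let $\rmC(H,X)$ be the Hochschild complex in which $H$ acts on the left of $X$ through $\epsilon$, and call its differential $\partial$. Its cohomology is $\rmH^*(H,X)=\Ext_H^*(\bfk,X)$. The usual cup product $\rmC^p(H,X)\ot\rmC^u(H,Y)\to\rmC^{p+u}(H,X\ot Y)$ is
\[
(\phi\star\psi)(z,h_1,\dots,h_u)=\phi(z)\cdot\big((h_1)_{(1)}\cdots(h_u)_{(1)}\big)\ot\psi\big((h_1)_{(2)},\dots,(h_u)_{(2)}\big),\qquad z\in H^{\ot p},
\]
where $H$ acts diagonally on $X\ot Y$. It is natural, associative and unital, and it satisfies the Leibniz rule.

For a complex $X$ of $H$-modules, let $\rmT(X)$ be the total complex of $\rmC^p(H,X^q)$, with differential $\partial+(-1)^pd_X$, filtered by $p$. The invariants are the $\partial$-cocycles with $p=0$, so there is a natural inclusion of complexes
\[
j\colon X^H\longrightarrow\rmT(X).
\]

\begin{lemma}\label{lem:T}
\begin{itemize}
\item[(a)] The spectral sequence of $\rmT(X)$ has $\rmE_2^{p,q}=\rmH^p(H,\rmH^q(X))$. A quasi-isomorphism $X\to Y$ of complexes of $H$-modules induces an isomorphism of spectral sequences from the first page on.
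\item[(b)] If every $X^q$ is injective, then $j$ is a quasi-isomorphism.
\item[(c)] Let $X$ be an additive functor from bimodules to complexes of $H$-modules, with an $H$-linear product $\mu$ whose unit is invariant. Then
\begin{equation}\label{eq:Tproduct}
\phi\psi=(-1)^{qu}\mu\circ(\phi\star\psi),\qquad\phi\in\rmC^p(H,X^q(M)),\quad\psi\in\rmC^u(H,X^v(N)),
\end{equation}
is a product on $\rmT\circ X$ as in Lemma~\ref{lem:filtered}, and $j$ preserves products. The product on $\rmE_2$ is given by the same formula, with $\mu$ replaced by the induced product on $\rmH^*(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
The functors $\rmC^p(H,-)$ are exact, so $\rmE_1^{p,q}=\rmC^p(H,\rmH^q(X))$ with differential $\partial$. With (S1) this gives (a). Part (b) is (S2). In (c), associativity, the unit and the Leibniz rule come from those of $\star$ and $\mu$, since $\mu$ is $H$-linear and $(-1)^{qu}$ is the Koszul sign. The filtration degrees add, and for $p=u=0$ the formula reduces to $\mu$. Passing to cohomology for $d_X$, and then for $\partial$, gives the last assertion.
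\end{proof}

\section{A multiplicative complex of $H$-modules}\label{sec:complex}

In this section $B$ is any right $H$-comodule algebra and $A=B^{\mathrm{co}H}$.

\subsection{The complex}

Make $B\ot H$ into a bimodule by
\[
b'(b\ot h)b''=b'bb''_{(0)}\ot hb''_{(1)}.
\]
Its bar resolution as a right $B$-module has terms $P_n=(B\ot H)\ot B^{\ot n}\ot B$. The differentials are also left $B$-linear, and $P_n$ is the free bimodule on $H\ot B^{\ot n}$. Thus $P_\bullet$ is a free bimodule resolution of $B\ot H$. For a bimodule $N$ we put
\[
\rmD^n(N)=\Hom_{B^e}(P_n,N)=\Hom(H\ot B^{\ot n},N),
\]
so that
\begin{equation}\label{eq:Ext}
\rmH^n(\rmD(N))=\Ext^n_{B^e}(B\ot H,N).
\end{equation}
Explicitly, the differential of $f\in\rmD^n(N)$ is $\delta f=\sum_{i=0}^{n+1}(-1)^i\delta_if$, where, for $x\in B^{\ot n}$,
\begin{align*}
(\delta_0f)(h;b,x)&=b_{(0)}f(hb_{(1)};x),\\
(\delta_if)(h;b_1,\dots,b_{n+1})&=f(h;b_1,\dots,b_ib_{i+1},\dots,b_{n+1})\qquad(1\le i\le n),\\
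(\delta_{n+1}f)(h;x,b)&=f(h;x)b.
\end{align*}
Let $k\in H$ act by $(f\cdot k)(h;x)=f(kh;x)$. This right action commutes with each $\delta_i$. The module $\rmD^n(N)$ is coinduced from the vector space $\Hom(B^{\ot n},N)$, so it is an injective $H$-module.

Finally, define
\begin{align*}
\iota&\colon\rmC(B,N)\to\rmD(N),&(\iota f)(h;x)&=\epsilon(h)f(x),\\
\res&\colon\rmD(N)\to\rmC(A,N),&(\res f)(a_1,\dots,a_n)&=f(1;a_1,\dots,a_n).
\end{align*}
These are chain maps, because $b_{(0)}\epsilon(b_{(1)})=b$ for $b\in B$ and $a_{(0)}\ot a_{(1)}=a\ot1$ for $a\in A$. A cochain $f$ is invariant exactly when $f(h;x)=\epsilon(h)f(1;x)$ for all $h$ and $x$. So $\iota$ identifies $\rmC(B,N)$ with $\rmD(N)^H$.

\subsection{The product}

Give $B^{\ot m}$ the diagonal coaction: for $x=b_1\ot\cdots\ot b_m$,
\[
x_{(0)}\ot x_{(1)}=\big((b_1)_{(0)}\ot\cdots\ot(b_m)_{(0)}\big)\ot(b_1)_{(1)}\cdots(b_m)_{(1)}.
\]
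For $m=0$ this is the trivial coaction on $\bfk$. For $f\in\rmD^m(M)$ and $g\in\rmD^n(N)$, define $f\smile g\in\rmD^{m+n}(M\ot_BN)$ by
\begin{equation}\label{eq:cup}
(f\smile g)(h;x,y)=f(h_{(1)};x_{(0)})\ot_Bg(h_{(2)}x_{(1)};y),\qquad x\in B^{\ot m},\quad y\in B^{\ot n}.
\end{equation}

\begin{proposition}\label{prop:cup}
Formula \eqref{eq:cup} is an $H$-linear product on $\rmD$, with invariant unit $\iota(1_B)$. The maps $\iota$ and $\res$ preserve products.
\end{proposition}

\begin{proof}
Naturality is clear. The invariant cocycle $\iota(1_B)\colon h\mapsto\epsilon(h)1_B$ is a two-sided unit by the counit axioms. Since the coproduct is multiplicative,
\[
(f\smile g)\cdot k=(f\cdot k_{(1)})\smile(g\cdot k_{(2)}).
\]
For a third cochain $e$, both $(f\smile g)\smile e$ and $f\smile(g\smile e)$ send $(h;x,y,z)$ to
\[
f(h_{(1)};x_{(0)})\ot_Bg(h_{(2)}x_{(1)};y_{(0)})\ot_Be(h_{(3)}x_{(2)}y_{(1)};z).
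\]

For the Leibniz rule we check the three identities
\begin{align}
\delta_i(f\smile g)&=\delta_if\smile g&&(0\le i\le m),\label{eq:L1}\\
\delta_{m+1}f\smile g&=f\smile\delta_0g,\label{eq:L2}\\
\delta_{m+i}(f\smile g)&=f\smile\delta_ig&&(1\le i\le n+1).\label{eq:L3}
\end{align}
For $i=0$, both sides of \eqref{eq:L1} send $(h;b,x,y)$ to
\[
b_{(0)}f(h_{(1)}b_{(1)};x_{(0)})\ot_Bg(h_{(2)}b_{(2)}x_{(1)};y).
\]
For $1\le i\le m$, identity \eqref{eq:L1} holds because multiplying two adjacent factors is a colinear map $B^{\ot m+1}\to B^{\ot m}$. The two sides of \eqref{eq:L2} send $(h;x,b,y)$ to the two sides of
\[
f(h_{(1)};x_{(0)})b_{(0)}\ot_Bg(h_{(2)}x_{(1)}b_{(1)};y)=f(h_{(1)};x_{(0)})\ot_Bb_{(0)}g(h_{(2)}x_{(1)}b_{(1)};y).
\]
Identity \eqref{eq:L3} is immediate, as these operators involve neither $h$ nor $x$. In $\delta f\smile g+(-1)^mf\smile\delta g$, the two terms of \eqref{eq:L2} have opposite signs and cancel. By \eqref{eq:L1} and \eqref{eq:L3}, the remaining terms add up to $\delta(f\smile g)$.

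If $f$ and $g$ lie in the image of $\iota$, then \eqref{eq:cup} reduces to $\epsilon(h)f(1;x)\ot_Bg(1;y)$. If $h=1$ and $x\in A^{\ot m}$, it reduces to $f(1;x)\ot_Bg(1;y)$. So $\iota$ and $\res$ preserve products.
\end{proof}

\subsection{The spectral sequence of a comodule algebra}

\begin{theorem}\label{thm:general}
The filtered complexes $\rmT(\rmD(N))$ give a functorial multiplicative convergent spectral sequence
\[
\rmE_2^{p,q}=\rmH^p(H,\rmH^q(\rmD(N)))\Longrightarrow\HH^{p+q}(B,N).
\]
The product on the abutment is the cup product of $B$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cup}, Lemmas~\ref{lem:T}(c) and~\ref{lem:filtered} apply. Since each $\rmD^q(N)$ is injective, Lemma~\ref{lem:T}(b) shows that
\[
\rmC(B,N)\xrightarrow[\cong]{\ \iota\ }\rmD(N)^H\xrightarrow{\ j\ }\rmT(\rmD(N))
\]
is a natural quasi-isomorphism. Both maps preserve products.
\end{proof}

\section{Multiplicativity of the \c{S}tefan spectral sequence}\label{sec:stefan}

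\subsection{Flat Hopf Galois extensions}

From now on $B/A$ is a \textbf{flat $H$-Galois extension}. This means that $B$ is flat as a left and as a right $A$-module, and that
\[
\beta\colon B\ot_AB\to B\ot H,\qquad b\ot_Ab'\mapsto bb'_{(0)}\ot b'_{(1)},
\]
is bijective. The faithfully flat extensions of \cite{LNZZ26} are of this kind: when the antipode is bijective, an $H$-Galois extension which is faithfully flat on one side is faithfully flat on the other \cite[Theorem I]{Sch90}.

Write $\beta^{-1}(1\ot h)=\sum_il_i(h)\ot_Ar_i(h)$. For a bimodule $N$, the Miyashita--Ulbrich action on $N^A$ is
\[
n\cdot h=\sum_il_i(h)\,n\,r_i(h).
\]
Choose an injective resolution $N\to I$ by bimodules. By flatness the functor $B\ot_A-\ot_AB$ is exact, so its right adjoint, restriction, preserves injectives. Hence $I$ is also an injective resolution over $A^e$, and $\HH^q(A,N)=\rmH^q(I^A)$. The action on $I^A$ induces \c{S}tefan's $H$-module structure on $\HH^q(A,N)$.

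\begin{proposition}\label{prop:diagram}
There is a commutative diagram of complexes
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\rmC(B,N)\ar[r]\ar[d,"\iota"']&\Tot\rmC(B,I)\ar[d,"\iota"']&I^B\ar[l]\ar[d,hook]\\
\rmD(N)\ar[r]\ar[d,"\res"']&\Tot\rmD(I)\ar[d,"\res"']&I^A\ar[l]\ar[d,equal]\\
\rmC(A,N)\ar[r]&\Tot\rmC(A,I)&I^A\ar[l]
\end{tikzcd}
\end{equation}
whose horizontal arrows are quasi-isomorphisms. The middle row is $H$-linear, and the top row is its $H$-invariant part. In particular, $\res$ induces an isomorphism of $H$-modules $\rmH^q(\rmD(N))\cong\HH^q(A,N)$.
\end{proposition}

\begin{proof}
The map $\beta$ is a bimodule isomorphism sending $1\ot_A1$ to $1\ot1$. So for every bimodule $M$ the composite
\[
\rmH^0(\rmD(M))=\Hom_{B^e}(B\ot H,M)\cong\Hom_{B^e}(B\ot_AB,M)\cong M^A
\]
is $f\mapsto f(1)$, which is $\res$. If $f(1)=m$, then
\[
(f\cdot h)(1)=f(h)=\sum_il_i(h)\,m\,r_i(h)=m\cdot h,
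\]
so this isomorphism is $H$-linear.

Now let $K$ be any of the functors $\rmC(B,-)$, $\rmD$ and $\rmC(A,-)$. Each $K^n$ is exact. Moreover, $K(I^s)$ has no cohomology in positive degrees: for $\rmD$ this follows from \eqref{eq:Ext}, and for the other two from the injectivity of $I^s$ over $B^e$ and over $A^e$. By (S2), applied in both directions, the maps
\[
K(N)\longrightarrow\Tot K(I)\longleftarrow\rmH^0(K(I))
\]
are quasi-isomorphisms. These are the three rows, once $\rmH^0(\rmD(I^s))$ is identified with $(I^s)^A$ as above. The diagram commutes because $\iota$ and $\res$ are natural. The top row is the invariant part of the middle one because $\iota$ identifies $\rmC(B,-)$ with $\rmD(-)^H$. The last assertion follows from the two lower squares.
\end{proof}

The top and bottom rows of \eqref{eq:diagram} are the standard identifications between Hochschild cohomology computed by cochains and by an injective resolution.

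\subsection{Comparison of the spectral sequences}

The \c{S}tefan spectral sequence is the Grothendieck spectral sequence of $N\mapsto N^A$ followed by $X\mapsto X^H$. We recall its construction \cite[Sections 5.7 and 5.8]{Weibel94}.

Choose a Cartan--Eilenberg injective resolution $I^A\to J$ over $H$, and write $J=(J^{s,q})$, where $s$ is the resolution degree. For each $q$, the modules $J_q^s=\rmH^q(J^{s,\bullet})$ form an injective resolution $J_q$ of $\rmH^q(I^A)$. Each complex $J^{s,\bullet}$ is split, as its cocycles and coboundaries are injective. The \c{S}tefan spectral sequence is that of $(\Tot J)^H$, filtered by $s$. Its abutment is identified with $\HH^*(B,N)$ through the map $I^B=(I^A)^H\to(\Tot J)^H$.

\begin{proposition}\label{prop:compare}
From the second page on, the spectral sequence of Theorem~\ref{thm:general} is naturally isomorphic to the \c{S}tefan spectral sequence. The isomorphism is induced by $\res$ on $\rmE_2$, and is the identity on $\HH^*(B,N)$.
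\end{proposition}

\begin{proof}
Apply $j\colon X^H\to\rmT(X)$ to the middle row of \eqref{eq:diagram}, prolonged by $I^A\to\Tot J$. This gives a commutative diagram
\[
\begin{tikzcd}
\rmC(B,N)\ar[r]\ar[d]&\Tot\rmC(B,I)\ar[d]&I^B\ar[l]\ar[r]\ar[d]&(\Tot J)^H\ar[d,"\gamma_4"]\\
\rmT(\rmD(N))\ar[r,"\gamma_1"]&\rmT(\Tot\rmD(I))&\rmT(I^A)\ar[l,"\gamma_2"']\ar[r,"\gamma_3"]&\rmT(\Tot J).
\end{tikzcd}
\]
Filter the first three complexes of the bottom row by $p$, as before. Filter the last one by giving $\rmC^p(H,J^{s,q})$ the degree $p+s$. Then $\gamma_1,\dots,\gamma_4$ are filtered maps.

By Proposition~\ref{prop:diagram} and Lemma~\ref{lem:T}(a), $\gamma_1$ and $\gamma_2$ are isomorphisms on $\rmE_1$. For $\gamma_3$ and $\gamma_4$, the first pages are obtained by taking cohomology in the direction $q$. This commutes with the exact functors $\rmC^p(H,-)$, and also with $(-)^H$ because $J^{s,\bullet}$ is split. So on the $q$-th rows of the first pages, $\gamma_3$ and $\gamma_4$ induce
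\[
\rmC(H,\rmH^q(I^A))\longrightarrow\rmT(J_q)\xleftarrow{\ j\ }(J_q)^H.
\]
These are quasi-isomorphisms by Lemma~\ref{lem:T}(a) and (b); they form the standard identification between the two ways of computing $\Ext_H^*(\bfk,\rmH^q(I^A))$. Thus all four maps are isomorphisms on $\rmE_2$. By (S1), they are isomorphisms on all later pages and filtered isomorphisms on cohomology.

On $\rmE_2$, the resulting isomorphism is induced by the middle row of \eqref{eq:diagram}, hence by $\res$. On the abutments it is given by the top row of the diagram above, hence it is the identity of $\HH^*(B,N)$. Finally, a bimodule map $N\to N'$ lifts to maps $I\to I'$ and $J\to J'$, and these induce a map between the whole diagrams. This proves naturality.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a Hopf algebra and $B/A$ a flat $H$-Galois extension. Then the \c{S}tefan spectral sequence
\[
\rmE_2^{p,q}=\rmH^p(H,\HH^q(A,-))\Longrightarrow\HH^{p+q}(B,-)
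\]
is a functorial multiplicative convergent spectral sequence. The product on $\HH^*(B,-)$ is the cup product. The cup product $\HH^q(A,M)\ot\HH^v(A,N)\to\HH^{q+v}(A,M\ot_BN)$ is $H$-linear, and the product
\[
\rmE_2^{p,q}(M)\ot\rmE_2^{u,v}(N)\longrightarrow\rmE_2^{p+u,q+v}(M\ot_BN)
\]
is $(-1)^{qu}$ times the cup product of $H$ with coefficients in this pairing.
\end{theorem}

\begin{proof}
Transport the products of Theorem~\ref{thm:general} along the isomorphism of Proposition~\ref{prop:compare}. By Propositions~\ref{prop:cup} and~\ref{prop:diagram}, $\res$ identifies the $H$-linear product on $\rmH^*(\rmD(-))$ with the cup product on $\HH^*(A,-)$. The description of the product on $\rmE_2$ is then Lemma~\ref{lem:T}(c).
\end{proof}

In particular, let $B\to R$ be an algebra map, for instance the identity of $B$. Composing the products with the multiplication $R\ot_BR\to R$ gives a spectral sequence of algebras converging to the algebra $\HH^*(B,R)$.

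\subsection{Examples}

The theorem applies to all the examples of \cite[Subsection 5.2]{LNZZ26}, including smash products and crossed products. We describe the complex $\rmD$ in one of these cases, and then give an extension which is not covered there.

\begin{example}[\textbf{Strongly graded algebras}]
Let $B=\bigoplus_{\sigma\in G}B_\sigma$ be strongly graded by a group $G$, and let $H=\bfk G$. A cochain in $\rmD(N)$ is a family of Hochschild cochains of $B$ indexed by $G$. For $x$ homogeneous of degree $\tau$, formula \eqref{eq:cup} reads
\[
(f\smile g)(\sigma;x,y)=f(\sigma;x)\ot_Bg(\sigma\tau;y).
\]
This is the cup product on the Hochschild--Mitchell complex of the covering category with object set $G$ and morphism spaces $B_{\sigma^{-1}\sigma'}$, on which $G$ acts freely; compare \cite{CR05,CM18}.
\end{example}

\begin{example}[\textbf{A flat extension which is not faithfully flat}]\label{ex:sl2}
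Consider the familiar action of the upper unitriangular group on $\mathrm{SL}_2$ by right translation. Thus $B=\bfk[a,b,c,d]/(ad-bc-1)$ and $H=\bfk[t]$ with $t$ primitive. The elements $a$ and $c$ are coinvariant, while $b\mapsto b\ot1+a\ot t$ and $d\mapsto d\ot1+c\ot t$.

Put $A=\bfk[a,c]$. Then $B[a^{-1}]=A[a^{-1}][b]$ and $B[c^{-1}]=A[c^{-1}][d]$ are polynomial rings, whence $B^{\mathrm{co}H}=A[a^{-1}]\cap A[c^{-1}]=A$. Since $aB+cB=B$, these descriptions also show that $B$ is flat over $A$, and the same equality shows that it is not faithfully flat. The map $\beta$ is bijective, because over any commutative ring two matrices of determinant one with the same first column differ by a unique upper unitriangular factor on the right. So Theorem~\ref{thm:main} applies to $B/A$.
\end{example}

\end{document}
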